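# Affine characteristic classes of varieties and holonomic systems on spherical homogeneous spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esterov proved that the Schwartz–MacPherson classes of a subvariety of a complex torus stabilize along toric compactifications, and left the case of spherical homogeneous spaces open. We prove that on a homogeneous space of a reductive group these classes stabilize if and only if the space is spherical, and that the limit has all the expected properties.

We then extend the theorem from subvarieties to all holonomic $D$-modules, with arbitrary irregular singularities. This is new already for tori. The limit classes are no longer multiplicative, and we find the formula that replaces multiplicativity. It computes the characteristic class, and hence the Euler characteristic, of the tensor product of generic translates of any two holonomic systems.

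**Contents.** 1. Introduction. 2. Affine characteristic classes. 3. Irregular singularities.

## 1. Introduction

### 1.1. Generic intersections and generic tensor products

Newton polytopes determine the Euler characteristic of a generic complete intersection in a complex torus. Esterov [E, Theorems 1.7 and 2.3] found what replaces them for an arbitrary subvariety $V$. The Schwartz–MacPherson classes of $V$ in toric compactifications stabilize to a class $\langle V\rangle$, whose top component is the Euler characteristic, and $\langle U\cap gV\rangle=\langle U\rangle\langle V\rangle$ for a generic translation $g$. He formulated the corresponding statement for all spherical homogeneous spaces and left it open [E, Remarks 1.11 and 2.4].

We prove this statement, and show that it holds on no other homogeneous space of a reductive group. We also enlarge the class of objects. Constructible functions come from holonomic systems with regular singularities, and intersection corresponds to tensor product. We shall allow irregular singularities. Stabilization survives this extension, but the product formula has to change.

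**Example 1.1.** Write $e^f$ for the connection $d+df$. If $f$ is a polynomial on $\mathbb C^*$, the de Rham Euler characteristic of $e^f$ is $-\deg f$. Thus $e^{x^2}\oplus\mathcal O$ and $e^x\oplus e^x$ have the same rank and the same Euler characteristic. Their tensor products with a generic translate $e^{gx}$ of $e^x$ have Euler characteristics $-3$ and $-2$.

### 1.2. Affine cohomology ring

All varieties are complex. Let $X$ be an $n$-dimensional homogeneous space of a connected reductive group $G$.

**Definition 1.2.** Classes $\alpha_{X'}\in A^*(X')$, indexed by the smooth equivariant compactifications $X'$ of $X$, **converge** if there is one such compactification $X_0$ for which $\alpha_{X'}$ is the pull-back of $\alpha_{X_0}$ whenever $X'$ dominates $X_0$.

Suppose that $X$ is spherical, that is, a Borel subgroup has a dense orbit. Its **affine cohomology** $C(X)$, or ring of conditions, consists of algebraic cycles modulo those having zero intersection number with generic translates of all subvarieties. It is torsion-free, and the product is intersection with a generic translate.

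We use the theorem of De Concini and Procesi [DP] in its spherical form (see [E, Section 2.1] and the references there):

*For every cycle $Z$ on $X$, the classes $[\overline Z]$ of its closures converge. This identifies $C(X)$ with $\varinjlim A^*(X')=\varinjlim H^*(X')$.*

For any morphism $p$, the direct image of a subvariety is the closure of its image multiplied by the degree of the map, or zero if the dimension drops. A *morphism of spherical spaces* is a map equivariant under a homomorphism of their groups. It extends to suitable equivariant compactifications, so it induces a map $p_*$ on affine cohomology.

### 1.3. Affine characteristic classes

We extend constructible functions by zero to compactifications. MacPherson's transformation [Mac] is denoted by $c_*$; it commutes with proper direct images.

**Theorem 1.3.** *The following conditions are equivalent:*

*(a) $X$ is spherical;*

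*(b) the classes $c_*(\varphi)$ converge for every constructible function $\varphi$ on $X$;*

*(c) the classes $c_*(1_X)$ converge.*

*Under these conditions the limit $\langle\varphi\rangle\in C(X)$, written $\langle V\rangle$ for $\varphi=1_V$, has the following properties.*

1. *The lowest component of $\langle V\rangle$ is the fundamental class of $V$, and $\langle V\rangle_n$ is its Euler characteristic.*
2. *$\langle U\cap gV\rangle\langle X\rangle=\langle U\rangle\langle V\rangle$ for generic $g\in G$.*
3. *$\langle U\times V\rangle=\langle U\rangle\times\langle V\rangle$ in a product of spherical spaces.*
4. *$\langle\varphi\rangle$ is linear in $\varphi$.*
5. *$p_*\langle\varphi\rangle=\langle p_*\varphi\rangle$ for every morphism $p$ of spherical spaces.*
6. *There is one cycle on $X$ whose closure represents $c_*(\varphi)$ in every equivariant compactification, smooth or not. Its class is $\langle\varphi\rangle$.*

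These are the properties requested in [E, Definition 2.2], the last one in a stronger form.

### 1.4. Affine classes of holonomic systems

Let $K(X)$ be the Grothendieck group of algebraic holonomic $D$-modules on $X$; our general reference is [HTT]. Tensor products are derived and taken over $\mathcal O$. For $f:Y\to X$ we write $f_*=(-1)^{\dim Y-\dim X}f_+$.

For $M\in K(X)$ and a smooth compactification $j:X\to X'$, the **index** of $M$ at $x\in X'$ is the Euler characteristic of the stalk at $x$ of the analytic de Rham complex $\Omega^\bullet\otimes j_*M$, with $\Omega^0$ in degree $0$. The index is a constructible function on $X'$, and it commutes with proper direct images. Let $c_{X'}(M)$ be its MacPherson class. For singular $X'$ we define this class as the direct image from a resolution.

For regular $M$ the index vanishes at infinity. In general it does not, and it varies with the compactification.

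**Theorem 1.4.** *Let $X$ be spherical. For every $M\in K(X)$ there is one cycle on $X$ whose closure represents $c_{X'}(M)$ in every equivariant compactification $X'$. In particular, these classes converge to a class $\langle M\rangle\in C(X)$.*

*This class is additive and commutes with direct images under morphisms of spherical spaces. Its top component is the Euler characteristic of the algebraic de Rham cohomology of $M$. For regular $M$ it equals the class of the index function on $X$.*

By Example 1.1, the classes $\langle M\rangle$ and $\langle N\rangle$ do not determine $\langle M\otimes gN\rangle$. One extra variable supplies the missing information. Let $z$ be the coordinate on $\mathbb C^*$, let $\pi:X\times\mathbb C^*\to X$ be the projection, and put
$$\langle\!\langle M\rangle\!\rangle=\langle M\boxtimes e^z\rangle\in C(X\times\mathbb C^*).$$

**Theorem 1.5.** *Let $X$ be spherical. For all $M,N\in K(X)$ and generic $g\in G$,*
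$$\langle M\otimes gN\rangle\,\langle X\rangle=-\langle M\rangle\langle N\rangle-\pi_*\bigl(\langle\!\langle M\rangle\!\rangle\,\langle\!\langle N\rangle\!\rangle\bigr).$$
*If $N$ is regular, both sides equal $\langle M\rangle\langle N\rangle$.*

The class $\langle X\rangle$ is invertible, and equals $1$ for a torus. On a torus all the classes involved are tropical fans, so Theorem 1.5 is a Kouchnirenko–Bernstein–Khovanskii formula for holonomic systems. In one variable, $\langle\!\langle M\rangle\!\rangle$ records the slopes of the system, see Section 3.5.

### 1.5. Relation to earlier work

For complete homogeneous spaces, property (2) is a case of Schürmann's transversality formula [Sc]. Kiritchenko [Ki] studied the class $\langle X\rangle$ and generic complete intersections in reductive groups. Gross [Gr] refined Esterov's classes in another direction, to the $\chi_y$-genus of schön subvarieties of tori. Maxim, Rodriguez, Wang and Wu [MRWW] express Schwartz–MacPherson classes on a fixed normal crossing compactification through logarithmic conormal cycles.

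We start instead from Aluffi's logarithmic formula [A1] and, as in [A2], treat all compactifications at once. The direct image in Section 2.1 is close to constructions in logarithmic Chow theory [Ba, HS]. Section 2.2 combines Kleiman's transversality argument with the logarithmic diagonal used by Kato and Saito [KS].

In the irregular case the essential input is the theorem of Kedlaya [Ke] and Mochizuki [Mo] on good formal structures. Index formulas on a fixed good or clean compactification, of the kind in Lemma 3.2 and Proposition 3.6, go back to Kato [Ka]; see also Xiao [X] and Hu–Teyssier [HT]. We prove the versions that we need. What is added here is the convergence and the product formula.

## 2. Affine characteristic classes

Section 2.1 constructs a direct image from the Chow ring of an arbitrary compactified variety to the affine cohomology. Section 2.2 shows that it respects generic intersections. Theorem 1.3 is proved in Sections 2.3 and 2.4.

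### 2.1. Toroidal blow-ups and direct images

A **log compactification** of a smooth quasi-projective variety $Y$ is a smooth projective variety $\overline Y\supset Y$ whose boundary is a simple normal crossing divisor. The boundary defines a stratification of $\overline Y$. We write $T^{\log}_{\overline Y}$ for the logarithmic tangent bundle and $c^{\log}(\overline Y)$ for its total Chern class. Pull-backs of classes and divisors are often omitted from the notation.

A **toroidal blow-up** is a composition of blow-ups of intersections of boundary components. It preserves $T^{\log}$ under pull-back and maps each stratum submersively to a stratum.

Two boundary divisors $R,R'$ are **comparable** if, near every point, $R-R'$ or $R'-R$ is effective. Their coefficientwise maximum $R\vee R'$ and minimum $R\wedge R'$ then commute with pull-backs. By principalization of monomial ideals [Go], any finite set of boundary divisors becomes pairwise comparable on a toroidal blow-up.

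Except in Section 2.4, $X$ is spherical. We fix a smooth projective toroidal compactification $\overline X$ and use two standard facts about it.

- It is a log compactification, and the Lie algebra of $G$ generates $T^{\log}_{\overline X}$ at every point [BB].
- Every equivariant compactification is dominated by a toroidal blow-up of $\overline X$. Indeed, toroidal compactifications correspond to fans, and any subdivision of a smooth fan is refined by successive star subdivisions [DP].

A **log map** $f:\overline Y\to\overline X$ is a morphism from a log compactification such that $f(Y)\subset X$.

**Lemma 2.1.** *For a log map $f$ and an equivariant compactification $X'$, the map $Y\to X$ extends to a morphism from some toroidal blow-up of $\overline Y$ to $X'$.*

*Proof.* It suffices to treat the blow-up of an intersection of boundary components $X_1,\dots,X_l$ of $\overline X$, and then to iterate. Make the divisors $f^*X_k$ pairwise comparable. The ideal of the centre then pulls back to an invertible ideal. $\square$

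A cycle on $Y$ is **in good position** if the closure of each of its components meets every stratum of $\overline Y$ properly. By Chow's moving lemma [F, Section 11.4], every $\alpha\in A^*(\overline Y)$ is the class of the closure of such a cycle $Z$.

**Proposition 2.2.** *Let $f$ be a log map, and let $\alpha$ and $Z$ be as above. Let $X'$ be an equivariant compactification, and let $Y'$ be a smooth compactification of $Y$ mapping to both $\overline Y$ and $X'$. Then the direct image in $X'$ of the pull-back of $\alpha$ to $Y'$ is $[\overline{f_*Z}]$.*

*Proof.* By the projection formula, this direct image does not depend on $Y'$. By Lemma 2.1 we may take $Y'$ to be a toroidal blow-up of $\overline Y$.

Its strata map submersively to strata. Hence the preimage of each component of $\overline Z$ meets all strata properly, and its part at infinity has smaller dimension than the component. The pull-back of $\alpha$ is therefore the class of the closure of $Z$ in $Y'$. Its direct image is $[\overline{f_*Z}]$. $\square$

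We denote the class of $f_*Z$ by $f_!\alpha\in C(X)$. By the proposition, it is independent of $Z$, and it does not change when $\alpha$ is pulled back to any log compactification dominating $\overline Y$. The proposition also gives
$$f_!(\alpha\cdot f^*\beta)=f_!\alpha\cdot\beta\quad\text{for }\beta\in A^*(\overline X),\qquad p_*f_!=(pf)_!.$$
A product of cycles in good position is in good position, so $f_!$ commutes with Cartesian products.

### 2.2. Generic intersections at infinity

Let $f_i:\overline Y_i\to\overline X$, $i=1,2$, be log maps. For $g\in G$ put
$$Y_g=\{(y_1,y_2)\in Y_1\times Y_2\mid f_1(y_1)=gf_2(y_2)\},$$
and let $f:Y_g\to X$ be induced by $f_1$. Let $P$ be any toroidal blow-up of $\overline Y_1\times\overline Y_2$ on which $f_1^*X_k$ and $f_2^*X_k$ are comparable for every boundary component $X_k$ of $\overline X$. Let $\overline Y_g$ be the closure of $Y_g$ in $P$.

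**Proposition 2.3.** *The following hold for generic $g$.*

*1) The variety $\overline Y_g$ is smooth. It is transversal to the strata of $P$ and to any finite collection, fixed in advance, of morphisms from smooth varieties to $P$.*

*2) On $\overline Y_g$ we have $c^{\log}(\overline Y_g)\,c^{\log}(\overline X)=c^{\log}(\overline Y_1)\,c^{\log}(\overline Y_2)$.*

*3) For classes $\alpha_i\in A^*(\overline Y_i)$ fixed in advance, $f_!(\alpha_1\alpha_2)=f_{1!}\alpha_1\cdot f_{2!}\alpha_2$.*

*Proof.* Let $\mathcal Y\subset G\times P$ be the closure of the union of the sets $\{g\}\times Y_g$. We first show that $\mathcal Y\to P$ is smooth.

At a point of $\mathcal Y$, the maps $f_1$ and $gf_2$ have a common value $x\in\overline X$. Choose local coordinates $x_1,\dots,x_n$ at $x$ in which the boundary is $x_1\cdots x_l=0$. For $k\le l$ put
$$h_k=\frac{x_k(gf_2)}{x_k(f_1)}.$$
Since $G$ preserves $X_k$, the divisor of $h_k$ is $f_2^*X_k-f_1^*X_k$. By comparability, $h_k$ or $1/h_k$ is holomorphic. It equals $1$ on $\mathcal Y$, so it is a unit.

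Consider the $n$ equations
$$\log h_k=0\quad(k\le l),\qquad x_k(gf_2)-x_k(f_1)=0\quad(k>l).\tag{2.1}$$
Their derivatives along an element of the Lie algebra of $G$ are the coordinates of its image in the fibre of $T^{\log}_{\overline X}$ at $x$. These images span the fibre. So (2.1) defines a variety that is smooth over $P$. Its part over $Y_1\times Y_2$ is dense and agrees with $\mathcal Y$. Hence it coincides with $\mathcal Y$ locally.

1) If $S$ is smooth and maps to $P$, then $\mathcal Y\times_PS$ is smooth. Its generic fibre over $G$ is thus smooth of the expected dimension, or empty. Apply this to $P$, to its strata and to the given morphisms. In particular, the generic fibre of $\mathcal Y\to G$ has no component at infinity, and so equals $\overline Y_g$.

2) The differentials of the equations (2.1) are the components of the map
$$g\,df_2-df_1:\ T^{\log}_P=T^{\log}_{\overline Y_1}\oplus T^{\log}_{\overline Y_2}\longrightarrow T^{\log}_{\overline X}$$
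over $\overline Y_g$. By Part 1, this map is surjective with kernel $T^{\log}_{\overline Y_g}$.

3) We may assume that $\alpha_i$ is represented by a subvariety $Z_i\subset Y_i$ in good position. Then $Z_1\times Z_2$ is in good position in $P$ and represents $\alpha_1\alpha_2$. Stratify its closure compatibly with the strata of $P$ and apply Part 1. We find that $(Z_1\times Z_2)\cap Y_g$ is generically reduced, is in good position in $\overline Y_g$, and represents $\alpha_1\alpha_2$ there.

By Kleiman's transversality theorem, its direct image is $f_{1*}Z_1\cap g\,f_{2*}Z_2$. This cycle represents the product in $C(X)$. $\square$

### 2.3. Existence of characteristic classes

Aluffi's formula [A1] states that
$$c_*(1_Y)=c^{\log}(\overline Y)\tag{2.2}$$
for every log compactification. We note two related identities for later use. If $Z$ is a smooth divisor transversal to the strata, then $c_*(1_{Y\setminus Z})=c^{\log}(\overline Y)/(1+Z)$. If $E$ is a boundary component with its induced boundary, then $c^{\log}(E)=c^{\log}(\overline Y)|_E$.

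*Proof of (a)$\Rightarrow$(b) and of properties (1)–(6).* Every constructible function is an integer combination of functions $1_Y$ with $Y\subset X$ smooth and locally closed. Extend the inclusion of such a $Y$ to a log map $f:\overline Y\to\overline X$.

Given an equivariant compactification $X'$, choose a toroidal blow-up $Y'$ of $\overline Y$ mapping to it. By (2.2), the class $c_*(1_Y)$ on $X'$ is the direct image of $c^{\log}(Y')$, which is the pull-back of $c^{\log}(\overline Y)$. By Proposition 2.2, it is represented by the closure of a cycle independent of $X'$. This proves (6) and (b), with
$$\langle Y\rangle=f_!\,c^{\log}(\overline Y).$$

Properties (1), (4) and (5) follow from the same properties of $c_*$. Property (3) holds because $f_!$ and $c^{\log}$ commute with Cartesian products. It suffices to check (2) for smooth locally closed $Y_1,Y_2$, where Proposition 2.3 gives
$$\langle Y_1\cap gY_2\rangle\langle X\rangle=f_!\bigl(c^{\log}(\overline Y_g)\,c^{\log}(\overline X)\bigr)=f_!\bigl(c^{\log}(\overline Y_1)\,c^{\log}(\overline Y_2)\bigr)=\langle Y_1\rangle\langle Y_2\rangle.\qquad\square$$

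### 2.4. Non-spherical spaces

Since (b) trivially implies (c), one implication remains.

*Proof of (c)$\Rightarrow$(a).* By Akhiezer's theorem [Ak], $X$ is spherical if all its equivariant compactifications have finitely many orbits. Any of them is dominated by an equivariant log compactification $X'$ which also dominates the $X_0$ of Definition 1.2. So it suffices to show that every orbit closure $W\subset X'$ is the closure of a stratum.

Suppose not. Then $W$ lies on exactly $l\ge1$ boundary components and has codimension $c>l$. Let $\mu:X''\to X'$ be an equivariant log compactification dominating the blow-up of $W$. Denote the boundaries by $D'$ and $D''$.

The divisor
$$K_{X''}+D''-\mu^*(K_{X'}+D')$$
is effective, because logarithmic forms pull back to logarithmic forms. It contains the exceptional divisor of the blow-up over the generic point of $W$ with coefficient $c-l>0$. So its class is non-zero, even in cohomology.

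By (2.2), the codimension one part of $c_*(1_X)$ is $-(K+D)$. Hence the class on $X''$ is not the pull-back of the class on $X'$, contrary to (c). $\square$

## 3. Irregular singularities

Section 3.1 recalls good connections, and Section 3.2 proves Theorem 1.4. A tensor product of good connections is usually not good, so Section 3.3 computes the classes of a wider family. Theorem 1.5 is proved in Section 3.4 and illustrated in Section 3.5.

### 3.1. Good connections

Let $\mathcal E$ be an algebraic flat connection of rank $r$ on $Y$. Let $\overline Y$ be a log compactification with boundary $D$, given locally by $x_1\cdots x_l=0$. The open stratum of a boundary component $E$ is denoted by $E^\circ$.

**Definition 3.1.** Consider meromorphic functions $\theta$ near $y\in D$ with poles on $D$. They are **exponents** of $\mathcal E$ if, at $y$ and all nearby points of $D$, the formal completion of $\mathcal E(*D)$ has the form $\bigoplus_\theta e^\theta\otimes\mathcal R_\theta$ with $\mathcal R_\theta$ regular. We list each $\theta$ as many times as the rank of $\mathcal R_\theta$. The list is unique up to order and addition of holomorphic functions.

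The connection is **unramified good** if it has exponents near every point of $D$, and each exponent and each difference of exponents is either holomorphic or of the form $u/x^a$, with $u$ a unit and $a\in\mathbb Z_{\ge0}^l$. It is **good** if it becomes unramified good after a local substitution $x_k\mapsto x_k^m$, $k\le l$.

The Kedlaya–Mochizuki theorem [Ke, Mo] states:

*Every compactification of $Y$ is dominated by a log compactification on which $\mathcal E$ is good.*

The irregularity $\operatorname{irr}_E$ is the sum of the pole orders of the exponents along $E$, and $\operatorname{Irr}\mathcal E=\sum_E\operatorname{irr}_E\cdot E$. A good connection remains good on any log compactification dominating $\overline Y$, and its divisor $\operatorname{Irr}$ there is the pull-back.

**Lemma 3.2.** *The index of a good connection on $\overline Y$ is $r\,1_Y-\sum_E\operatorname{irr}_E1_{E^\circ}$. Consequently*
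$$c_{\overline Y}(\mathcal E)=c^{\log}(\overline Y)\,(r-\operatorname{Irr}\mathcal E).$$

*Proof.* We use the asymptotic theory of good connections [Sa, Chapters 8 and 12]. The de Rham complex of $\mathcal E(*D)$ is the derived direct image of one constructible sheaf on the real oriented blow-up of $D$, namely the sheaf of horizontal sections of moderate growth. Its rank at a point is the number of exponents for which $e^{-\theta}$ has moderate growth near that point.

The index at $y$ is thus the Euler integral of this number over the fibre $(S^1)^l$. A holomorphic exponent contributes $\chi((S^1)^l)=0$. An exponent $u/x^a$ with $a\ne0$ contributes the compactly supported Euler characteristic of
$$\{t\in(S^1)^l\mid \operatorname{Re}(u(y)t^{-a})>0\}.$$
For $l=1$ this set consists of $a$ open arcs and contributes $-a$. For $l\ge2$ it has a circle factor and contributes $0$. A ramified substitution is a finite covering of $(S^1)^l$, so the same count holds with fractional $a$.

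The formula for the class follows from (2.2). $\square$

The first assertion of the lemma is local and holds for analytic connections as well.

### 3.2. Existence of characteristic classes

*Proof of Theorem 1.4.* A holonomic module restricts to a connection on a smooth dense open subset of its support. By induction on the support, $K(X)$ is generated by the classes $f_*\mathcal E$, where $\mathcal E$ is a connection on a smooth locally closed $Y\subset X$. At each step $Y$ may be shrunk at will. Regular modules need only regular connections.

Choose a log map $f:\overline Y\to\overline X$ with $\mathcal E$ good on $\overline Y$. By Lemma 3.2, the class of $\mathcal E$ on any toroidal blow-up is the pull-back of its class on $\overline Y$. The index commutes with proper direct images. So Lemma 2.1 and Proposition 2.2 provide the required cycle, and
$$\langle f_*\mathcal E\rangle=f_!\bigl(c^{\log}(\overline Y)(r-\operatorname{Irr}\mathcal E)\bigr).\tag{3.1}$$
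This argument proves (3.1) for every log map $f$, whether or not it is an embedding.

Additivity and compatibility with direct images are inherited from the index and $c_*$. The direct image to a point gives the Euler characteristic. For regular $\mathcal E$ we have $\operatorname{Irr}\mathcal E=0$, which gives the last assertion. $\square$

**Corollary 3.3.** *Tensoring $\mathcal E$ with a regular connection of rank $d$ on $Y$ multiplies $\langle f_*\mathcal E\rangle$ by $d$.*

*Proof.* The connection remains good, and both $r$ and $\operatorname{Irr}$ in (3.1) are multiplied by $d$. $\square$

### 3.3. Characteristic classes of non-degenerate connections

**Definition 3.4.** Let $R_1,\dots,R_r$ be effective boundary divisors on $\overline Y$. We call $\mathcal E$ **non-degenerate with polar divisors** $R_\nu$ if, near every $y\in D$, it has exponents $s_\nu/x^{a_\nu}$ such that:

- $s_\nu$ is holomorphic, and $x^{a_\nu}$ is a local equation of $R_\nu$;
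- if $a_\nu\ne0$, then either $s_\nu(y)\ne0$, or $ds_\nu(y)$ is non-zero on the stratum through $y$.

This property is preserved by toroidal blow-ups.

An unramified good connection is non-degenerate. Indeed, the condition on differences makes the polar divisors of its exponents totally ordered near each point. So we may let the coefficient of $E$ in $R_\nu$ be the $\nu$-th largest pole order along $E$.

**Lemma 3.5.** *The index of a non-degenerate connection vanishes at the singular points of $D$. At $y\in E^\circ$ it equals $-\sum a_\nu$, the sum being over those $\nu$ with $s_\nu(y)\ne0$.*

*Proof.* Let $\mu:Y'\to\overline Y$ be a modification on which $\mathcal E$ is good. By Lemma 3.2, the index at $y\in D$ is
$$-\sum_F\operatorname{irr}_F\cdot\chi(F^\circ\cap\mu^{-1}y),$$
where $F$ runs over the boundary components of $Y'$. Each $e^\theta$ is also good on $Y'$ over a neighbourhood of $y$, by uniqueness of exponents. Since irregularity is a sum over the exponents, so is the index.

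It remains to treat one connection $e^\theta$ with $\theta=s/x^a$. If $a=0$ or $s(y)\ne0$, Lemma 3.2 applies. Otherwise $s,x_1,\dots,x_l$ are part of a coordinate system. Let $i:H\to\overline Y$ be the germ of $\{s=0\}$. There is an exact sequence
$$0\to e^\theta(*D)\to e^\theta(*(D\cup H))\to i_+\mathcal O_H(*D)\to0.$$
The last term has index $0$ at $y$.

Since $\theta$ is a Laurent monomial, the middle term becomes good on a toroidal blow-up for the boundary $D\cup H$. The fibre over $y$ meets the codimension one strata in tori of dimension $l\ge1$. So the middle term also has index $0$. $\square$

**Proposition 3.6.** *For a non-degenerate connection we have, in $A^*(\overline Y)\otimes\mathbb Q$,*
$$c_{\overline Y}(\mathcal E)=c^{\log}(\overline Y)\sum_\nu\frac1{1+R_\nu}.$$
*For a log map $f$, the class $\langle f_*\mathcal E\rangle$ is the image of this class under $f_!$.*

*Proof.* Fix a boundary component $E$. An exponent with a pole of order $a>0$ along $E$ has a leading term, which is a local meromorphic section of $\mathcal O(aE)|_E$. The unordered list of these leading terms is well defined along all of $E$. They therefore become single-valued sections $\sigma_\nu$, of orders $a_\nu$, on a finite unramified covering $\rho:\widetilde E\to E$. Let $d$ be its degree.

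By non-degeneracy, the zero divisor $Z_\nu$ of $\sigma_\nu$ is smooth and transversal to the strata. The polar divisor $\Pi_\nu$ of $\sigma_\nu$ lies in the boundary of $\widetilde E$, and $[Z_\nu]=a_\nu\rho^*E+\Pi_\nu$.

By Lemma 3.5, the restriction of the index to $E^\circ$ is $-\frac1d\sum a_\nu\rho_*1_{\widetilde E^\circ\setminus Z_\nu}$. By (2.2), its MacPherson class is
$$-\frac1d\,c^{\log}(\overline Y)\cdot\rho_*\sum_\nu\frac{a_\nu}{1+a_\nu\rho^*E+\Pi_\nu}.\tag{3.2}$$

Let $b_\nu$ be the coefficient of $E$ in $R_\nu$. Near each point of $\widetilde E$, the list of pairs $(a_\nu,\Pi_\nu)$ is a permutation of the list of pairs $(b_\nu,\rho^*(R_\nu-b_\nu E))$ with $b_\nu>0$. The permutation may depend on the point.

Expand the sum in (3.2) as a power series in $\rho^*E$ and the boundary components of $\widetilde E$. A monomial vanishes unless the boundary components occurring in it have a common point. If they do, its coefficient depends only on the unordered list at that point. So one list may be replaced by the other, and (3.2) equals
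$$-c^{\log}(\overline Y)\sum_\nu\frac{b_\nu E}{1+R_\nu}.$$

Sum over $E$ and add the contribution $r\,c^{\log}(\overline Y)$ of $Y$. This gives the first formula. It holds on every toroidal blow-up as well, so Proposition 2.2 gives the second assertion. $\square$

**Lemma 3.7.** *Let $\mathcal E_1,\mathcal E_2$ be unramified good on $\overline Y_1,\overline Y_2$, with polar divisors $R_i$ and $R'_j$. Let $P$ be a toroidal blow-up of $\overline Y_1\times\overline Y_2$ on which all these divisors are comparable.*

*1) The connection $\mathcal E_1\boxtimes\mathcal E_2$ is non-degenerate on $P$, with polar divisors $R_i\vee R'_j$.*

*2) If $P$ is also as in Section 2.2, the same holds for its restriction to $\overline Y_g$ for generic $g$.*

*Proof.* 1) The exponents are the sums $\theta+\theta'$ of exponents of the factors. Near $y\in P$, such a sum is holomorphic or a unit divided by a monomial, unless $\theta=u/x^a$ and $\theta'=u'/x^a$ with the same $a\ne0$ and $u(y)+u'(y)=0$.

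In that case $d\log\theta$ and $d\log\theta'$ have non-zero residues at the images of $y$ in $\overline Y_1$ and $\overline Y_2$. They are therefore non-zero vectors in the two direct summands of the logarithmic cotangent space of $P$ at $y$. Their difference $d\log(u'/u)$ is thus non-zero. It has no residues, so its restriction to the stratum through $y$ is non-zero. Hence the same is true of $d(u+u')$, which equals $u\,d(u'/u)$ at $y$.

2) By Proposition 2.3(1), $\overline Y_g$ is transversal to all strata of the divisors $Z_\nu\subset\widetilde E$ constructed for $P$ in the preceding proof. This is the required condition. $\square$

### 3.4. Proof of the product formula

We need one identity between divisors. Give $\mathbb P^1$ the boundary $\{0,\infty\}$ and put $\zeta=[\infty]-[0]$.

**Lemma 3.8.** *Let $R,R'$ be comparable boundary divisors on a log compactification $\overline Y$. Let $Q$ be a toroidal blow-up of $\overline Y\times\mathbb P^1$ on which both are comparable with $\zeta$, and let $\pi:Q\to\overline Y$ be the projection. Then*
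$$\pi_*\frac1{(1+R\vee\zeta)(1+R'\vee\zeta)}=-\frac1{(1+R)(1+R')}-\frac1{1+R\vee R'}.$$

*Proof.* For comparable $F,F'$, the divisors $(F\vee F')-F$ and $(F\vee F')-F'$ have disjoint supports. Their product is zero, or equivalently
$$(F\vee F')(F\wedge F')=FF'.\tag{3.3}$$
Put $A=R\vee\zeta$, $B=R'\vee\zeta$, $S=R\vee R'$ and $I=R\wedge R'$.

The class of $\zeta$ is zero, so $A(A-R)=0$ and $B(B-R')=0$. Hence
$$\frac1{1+A}=1-\frac A{1+R},\qquad\frac1{1+B}=1-\frac B{1+R'}.$$

By (3.3), $AB=(S\vee\zeta)(I\vee\zeta)$. The divisors $(S\vee\zeta)-S$ and $(I\vee\zeta)-\zeta$ have disjoint supports, so $AB=S\cdot(I\vee\zeta)$.

Each of $A$, $B$ and $I\vee\zeta$ has degree $1$ on the generic fibre of $\pi$. Thus $\pi_*1=0$, $\pi_*A=\pi_*B=1$ and $\pi_*(AB)=S$. The left hand side of the lemma is therefore
$$\frac{S-(1+R)-(1+R')}{(1+R)(1+R')}=\frac{-1-(1+I)}{(1+R)(1+R')}.$$
Finally, $(1+R)(1+R')=(1+S)(1+I)$ by (3.3). $\square$

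*Proof of Theorem 1.5.* Both sides are additive in $M$ and in $N$. So let $M=f_{1*}\mathcal E_1$ and $N=f_{2*}\mathcal E_2$, with $\mathcal E_i$ good on $\overline Y_i$.

We first remove ramification. Adjoin to the function field of $Y_1$ the $m$-th roots of finitely many local equations of the boundary components, for a sufficiently divisible $m$. After shrinking $Y_1$, this gives a finite étale covering $\rho$. The connection $\rho^*\mathcal E_1$ is unramified good on any log compactification mapping to $\overline Y_1$.

By Corollary 3.3, replacing $\mathcal E_1$ by $\rho_*\rho^*\mathcal E_1=\mathcal E_1\otimes\rho_*\mathcal O$ multiplies every term of the formula by $\deg\rho$. For the left hand side we use here the base change formula
$$M\otimes gN=f_*\bigl((\mathcal E_1\boxtimes\mathcal E_2)|_{Y_g}\bigr).$$
The same applies to $\mathcal E_2$. As $C(X)$ is torsion-free, we may assume that both connections are unramified good, with polar divisors $R_i$ and $R'_j$, and that $f_1,f_2$ are log maps.

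Put $c=c^{\log}(\overline Y_1)\,c^{\log}(\overline Y_2)$. Lemma 3.7(2), Proposition 3.6 and Proposition 2.3(2) give
$$\langle M\otimes gN\rangle\langle X\rangle=f_!\Bigl(c\sum_{i,j}\frac1{1+R_i\vee R'_j}\Bigr).\tag{3.4}$$
Propositions 3.6 and 2.3(3) give
$$\langle M\rangle\langle N\rangle=f_!\Bigl(c\sum_{i,j}\frac1{(1+R_i)(1+R'_j)}\Bigr).\tag{3.5}$$
If $N$ is regular, all $R'_j$ vanish, and (3.4) equals (3.5).

The connection $e^z$ is unramified good on $\mathbb P^1$ with polar divisor $[\infty]$, and $c^{\log}(\mathbb P^1)=1$. Since $R_i$ is effective, $R_i\vee[\infty]=R_i\vee\zeta$. So Lemma 3.7(1) and Proposition 3.6 give
$$\langle\!\langle M\rangle\!\rangle=(f_1\times\mathrm{id})_!\Bigl(c^{\log}(\overline Y_1)\sum_i\frac1{1+R_i\vee\zeta}\Bigr),$$
and similarly for $N$.

Apply Proposition 2.3(3) to the spherical space $X\times\mathbb C^*$. The generic fibre product is $Y_g\times\mathbb C^*$, and we get
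$$\langle\!\langle M\rangle\!\rangle\langle\!\langle N\rangle\!\rangle=(f\times\mathrm{id})_!\Bigl(c\sum_{i,j}\frac1{(1+R_i\vee\zeta)(1+R'_j\vee\zeta)}\Bigr).\tag{3.6}$$

By Proposition 2.2, the image of (3.6) under $\pi_*$ can be computed on each equivariant compactification $X'$ by pushing forward through a toroidal blow-up of $\overline Y_g$ that maps to $X'$. Lemma 3.8 applies to that blow-up. It shows that the image is minus the sum of (3.4) and (3.5). $\square$

**Remark 3.9.** The formula can be iterated without introducing further invariants. Applied on $X\times\mathbb C^*$ to $M\boxtimes\mathcal O$ and $N\boxtimes e^z$, it expresses $\langle\!\langle M\otimes gN\rangle\!\rangle$ through the classes already defined and $\langle N\boxtimes e^{z+z'}\rangle$. A second application, to $N\boxtimes\mathcal O$ and $\mathcal O\boxtimes e^{z+z'}$, expresses this last class through $\langle N\rangle$ and $\langle\!\langle N\rangle\!\rangle$.

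### 3.5. Examples

**Example 3.10.** Let $M$ and $N$ be connections on $\mathbb C^*$ that are regular at $0$ and have polynomial exponents of degrees $a_i$ and $b_j$ at infinity. Let $\Delta_a$ be the triangle with vertices $(0,0)$, $(a,0)$, $(0,1)$, and let $[\Delta_a]$ be its dual fan. Then
$$\langle M\rangle=\sum_i(1-a_i[\mathrm{pt}]),\qquad\langle\!\langle M\rangle\!\rangle=\sum_i\frac1{1+[\Delta_{a_i}]}.$$
The mixed area $[\Delta_a][\Delta_b]$ is $\max(a,b)$. So Theorem 1.5 gives the classical answer
$$\chi(M\otimes gN)=\sum_{i,j}(a_i+b_j)-\sum_{i,j}\bigl(a_i+\max(a_i,b_j)+b_j\bigr)=-\sum_{i,j}\max(a_i,b_j).$$
This recovers the numbers $-3$ and $-2$ of Example 1.1.

**Example 3.11.** Let $L$ be a finite-dimensional $G$-invariant space of regular functions on a spherical space $X$, containing the constants. On a suitable toroidal blow-up, $L$ generates $\mathcal O(R)$ for an effective boundary divisor $R$. For generic $f\in L$, the connection $e^f$ is non-degenerate by Bertini's theorem, so
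$$\langle e^f\rangle=\frac{\langle X\rangle}{1+R}.$$
On a torus, the top component is the volume formula of Adolphson and Sperber [AS].

For affine linear functions on $SL_2$, the compactification is a quadric in $\mathbb P^4$, and $R=h$ is the hyperplane class, with $h^3=2$. Here $\langle X\rangle=1+2h+2h^2$, so $\langle e^f\rangle=1+h+h^2-h^3$. The Euler characteristic is $-2$, in agreement with the two critical points of $f$.
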